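\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[An elementary counterexample to Lagrangian recurrence]{An elementary counterexample to Lagrangian Poincar\'e recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, explicit and self-contained proof of the theorem of Bro\'ci\'c and Shelukhin that Lagrangian Poincar\'e recurrence fails in every symplectic manifold of dimension at least $6$.
\end{abstract}

\maketitle

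\section{Introduction}

Ginzburg and Viterbo conjectured that a closed Lagrangian submanifold $L$ cannot wander under a compactly supported Hamiltonian diffeomorphism $\varphi$: infinitely many of the iterates $\varphi^k(L)$ should meet $L$. This is the Lagrangian Poincar\'e recurrence conjecture (LPR), which is discussed in \cite{GG-ai}. On surfaces it follows from preservation of area. Positive results are also known for pseudo-rotations \cite{GG-invent, JS}, and for certain tori in non-monotone $S^2 \times S^2$ \cite{PSh}. Bro\'ci\'c and Shelukhin \cite{BS} showed that the general statement is false, and the purpose of this note is to give an elementary proof of their result. We write $\Ham_c(M,\om)$ for the group of diffeomorphisms generated by compactly supported Hamiltonians on $M$.

\begin{thm}[\cite{BS}]\label{thm: main}
Let $(M,\om)$ be a symplectic manifold of dimension $2n \geq 6$. There are a Lagrangian torus $L \subset M$ and $\varphi \in \Ham_c(M,\om)$ whose iterates $\varphi^k(L)$, $k \geq 0$, are pairwise disjoint. In particular,
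\[ \varphi^k(L) \cap L = \emptyset \quad \text{for all } k \geq 1. \]
\end{thm}

The argument in \cite{BS} needs a Hamiltonian diffeomorphism which acts on a two-parameter family of Lagrangian tori by a hyperbolic matrix. That diffeomorphism is the hard part, and it is obtained there from the proof of a theorem of Chekanov \cite[Theorem 3.8]{Chek}, as a normal form on small neighborhoods of a special torus. Schmitz \cite{Sch} later found counterexamples in dimension $4$, and by lifting them he recovered Theorem \ref{thm: main} in dimensions at least $8$ \cite[Remark 3.5]{Sch}. His proof uses nodal slides of almost toric fibrations and results on symplectic mapping class groups.

We keep the hyperbolic mechanism of \cite{BS}, but write the diffeomorphism down. The proof uses only cotangent lifts, cut-offs of Hamiltonians and Darboux's theorem. None of the results cited in this introduction enters it.

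Here is the idea for $n=3$. View $\R^6$ as the cotangent bundle of $S^3$ with one point removed. The sphere is the union of two open solid tori, and the double twists of these solid tori compose to a hyperbolic map of the $2$-tori in their overlap. A double twist is the commutator of a single twist with a reflection. In the cotangent bundle the reflection becomes half a period of a harmonic oscillator, so the commutator becomes Hamiltonian. The resulting isotopy preserves the cotangent fibres over a meridian disk. We place the removed point on this disk, and then the whole isotopy takes place in $\R^6$.

\begin{rmk}\label{rmk: credit}
The use of a contracting eigenvector, and the reduction to $\R^{2n}$, are taken from \cite{BS}. The realization of integer matrices by Hamiltonian diffeomorphisms, and the construction of tori from open subsets $S^1 \times \R^m$ of $\R^{m+1}$, are due to Chekanov \cite{Chek}, whose theorem we quote as it is presented in \cite{BS}. Our commutator is an instance of the suspension of a contractible Hamiltonian loop, see Polterovich \cite[Example 6.3.C]{Pol} and Remark \ref{rmk: loop}. Related Hamiltonian shears of tori in $T^*S^1 \times \C^2$ and $T^*S^1 \times S^2$ appear in \cite{B, ASW}, and double twists of the unknotted torus in $S^4$ provide a smooth analogue \cite{Mon}. What this note contributes is the commutator description of the shear, and its use on both solid tori of the punctured $3$-sphere in place of Chekanov's theorem.
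\end{rmk}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We may assume that $M = \R^{2n}$. Indeed, suppose that $L \subset \R^{2n}$ and a compactly supported Hamiltonian $H_t(x)$ give an example. Then so do $\delta L$ and $\delta^2 H_t(x/\delta)$ for every $\delta>0$, since the new isotopy is conjugate to the old one by $x \mapsto \delta x$. For small $\delta$ the torus and the support fit into a Darboux chart of any given $M$, and we extend the Hamiltonian by zero.

For a diffeomorphism $f$, let $\wh f(q,p) = (f(q), (d_qf)^{-T}p)$ be its cotangent lift. It is a symplectomorphism, and $\wh{f \circ g} = \wh f \circ \wh g$.

\medskip
\noindent\emph{A double twist is Hamiltonian.}
Let $S^1 = \R/2\pi\Z$. On the solid torus $V = S^1 \times \C$ consider the twist and the reflection
\[ \tau(\theta,z) = (\theta, e^{i\theta}z), \qquad \sigma(\theta,z) = (\theta,\bar z). \]
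They satisfy $\sigma\tau^{-1}\sigma = \tau$. Write $z = x+iy$, and let $p$ and $\zeta = \xi + i\eta$ be the momenta dual to $\theta$ and $z$. With $\langle \cdot,\cdot\rangle$ the Euclidean inner product on $\C$, we have
\begin{equation}\label{eq: lift}
\wh\tau(\theta,z,p,\zeta) = \big(\theta,\ e^{i\theta}z,\ p - \langle \zeta, iz\rangle,\ e^{i\theta}\zeta\big).
\end{equation}
Let $R_t$ be the Hamiltonian flow of $(y^2+\eta^2)/2$ on $T^*V$. It rotates the $(y,\eta)$-plane through the angle $t$ and fixes the other four coordinates, so $R_{\pi} = R_{-\pi} = \wh\sigma$. Set
\[ h_t = \big(\wh\tau \circ R_t \circ \wh\tau^{\,-1}\big) \circ R_{-t}, \qquad 0 \leq t \leq \pi. \]
As a composition of two Hamiltonian flows, $h_t$ is a Hamiltonian isotopy of $T^*V$. It has two properties.
\begin{itemize}
\item[(a)] \emph{$h_\pi$ is the cotangent lift of $\tau^2$.} Indeed, it is the lift of $\tau\sigma\tau^{-1}\sigma = \tau^2$.
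\item[(b)] \emph{Every $h_t$ maps each cotangent fibre over the disk $\{0\} \times \C$ onto itself.} Indeed, $\wh\tau$ and $R_t$ preserve the hypersurface $\{\theta = 0\}$. There, by \eqref{eq: lift}, the maps $\wh\tau^{\,\pm 1}$ only shift $p$ by a function of $(z,\zeta)$. Hence the two rotations cancel, and $h_t$ also only shifts $p$ by a function of $(z,\zeta)$.
\end{itemize}

\medskip
\noindent\emph{Two double twists in $\R^{2n}$.}
Let $S^3 = \{(u,v) \in \C^2 : |u|^2+|v|^2 = 1\}$ and $q_0 = (1,1)/\sqrt 2 \in S^3$. The cotangent lift of stereographic projection from $q_0$ gives a symplectic identification
\[ \R^{2n} = T^*(S^3 \setminus \{q_0\}) \times \R^{2n-6}. \]
Identify the open subsets $V_1 = \{u \neq 0\}$ and $V_2 = \{v \neq 0\}$ of $S^3$ with $V$ by the diffeomorphisms
\[ (u,v) \mapsto (\arg u,\ v/|u|) \qquad \text{and} \qquad (u,v) \mapsto (\arg v,\ u/|v|), \]
respectively, and let $f_j: V_j \to V_j$ correspond to $\tau^2$. In both charts $q_0$ lies on the disk $\{0\} \times \C$. By (b), the isotopy $h_t \times \id$ therefore restricts to a Hamiltonian isotopy of the open set
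\[ U_j = T^*(V_j \setminus \{q_0\}) \times \R^{2n-6} \subset \R^{2n}, \qquad j = 1,2. \]
By (a), this isotopy ends at $\wh f_j \times \id$.

The region $N = \{0 < |u|^2 < 1/2\} \subset S^3$ lies in $V_1 \cap V_2$ and misses $q_0$. In the coordinates $(\alpha,\beta,s) = (\arg u, \arg v, |u|^2)$ it is $T^2 \times I$, where $I = (0,1/2)$, and on it
\[ f_1(\alpha,\beta,s) = (\alpha,\ \beta+2\alpha,\ s), \qquad f_2(\alpha,\beta,s) = (\alpha+2\beta,\ \beta,\ s). \]
Fix a product of $n-2$ embedded circles $\Lambda \subset T^*I \times (\R^2)^{n-3}$. Writing $T^*T^2 = T^2 \times \R^2$, we obtain pairwise disjoint Lagrangian tori
\[ L_w = T^2 \times \{w\} \times \Lambda \ \subset\ T^*N \times \R^{2n-6} \ \subset\ U_1 \cap U_2, \qquad w \in \R^2. \]
A cotangent lift acts on momenta by the inverse transpose, so $\wh f_j \times \id$ takes $L_w$ to $L_{B_jw}$, where
\[ B_1 = \begin{bmatrix} 1 & -2\\ 0 & 1\end{bmatrix}, \qquad B_2 = \begin{bmatrix} 1 & 0\\ -2 & 1\end{bmatrix}. \]

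The union of the $L_w$ with $|w| \leq 2$ is compact, so the isotopy of $U_j$ sweeps it through a compact subset of $U_j$. Multiply the generating Hamiltonian by a function with compact support in $U_j$ which equals $1$ near this subset, and extend it by zero. The time-$\pi$ map is then an element $\varphi_j \in \Ham_c(\R^{2n})$ with
\begin{equation}\label{eq: shear}
\varphi_j(L_w) = L_{B_jw} \qquad \text{whenever } |w| \leq 2.
\end{equation}

\medskip
\noindent\emph{The wandering torus.}
Put $\la = 3-2\sqrt2 \in (0,1)$ and $e = (1,\sqrt2-1)$. Then
\[ B_1e = (\la,\ \sqrt2-1), \qquad B_2B_1e = (\la,\ 5\sqrt2-7) = \la e. \]
Both $e$ and $B_1e$ have length less than $2$. Hence, by \eqref{eq: shear}, the map $\varphi = \varphi_2 \circ \varphi_1$ takes $L_{ce}$ to $L_{\la ce}$ for every $c \in [0,1]$. For $L = L_e$ we get $\varphi^k(L) = L_{\la^k e}$ for all $k \geq 0$. The vectors $\la^k e$ are distinct, so these tori are pairwise disjoint.
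\end{proof}

\begin{rmk}\label{rmk: loop}
The isotopy $h_t$ has a simple topological meaning. Let $\rho_\theta \in SO(2)$ be the rotation through $\theta$, and let $D_t = \mathrm{diag}(1,e^{it})$. Up to the sign convention for $t$, the map $h_t$ acts on $(x+i\xi,\, y+i\eta) \in \C^2$ by the matrix $\rho_\theta D_t \rho_\theta^{-1} D_t^{-1}$. These matrices contract the loop $\theta \mapsto \rho_{2\theta}$ in $SU(2)$. Property (b) reflects the fact that the contraction fixes the base point $\theta = 0$, and this is what allows us to pass from $T^*S^3$ to $\R^6$.
\end{rmk}

\end{document}
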